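# The Poole–Frenkel law for hopping transport in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a particle hopping on $\mathbb Z^3$ with Miller–Abrahams rates at inverse temperature $\beta$. It is driven by a constant force $F$ through the potential of independent Gaussian dipoles, that is, through the discrete Gaussian free field. For landscapes with such $1/|x|$ correlations, the logarithm of the speed was predicted to be linear in $\sqrt F$, on the basis of a one-dimensional computation and of simulations. We prove this in three dimensions at low temperature and find the coefficient:
$$\log v=-\tfrac12\sigma^2\beta^2+\Big(\frac{4}{3\pi^{3/2}}+o(1)\Big)\beta^{3/2}\sqrt F ,$$
where $\sigma^2$ is the variance of the potential. The coefficient is $4/(3\pi)$ times the one-dimensional one. It is the value of a variational problem for the shape of a trap, which we solve explicitly.

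## 1. Introduction

### 1.1 Model and statement of the Poole–Frenkel law

Let $\Delta u(x)=\sum_{y\sim x}(u(y)-u(x))$ be the Laplacian on $\mathbb Z^3$, and let $g$ be the solution of $-\Delta g=\delta_0$ which vanishes at infinity. We have $\sigma^2:=g(0)\approx0.2527$ and, by [11, Theorem 4.3.1],
$$g(x)=\frac1{4\pi|x|}+O(|x|^{-3}).\tag{1.1}$$
The discrete Gaussian free field is the centered Gaussian field $h$ with $\mathbf E\,h_xh_y=g(x-y)$. It is the electrostatic potential of independent standard Gaussian dipoles placed on the edges of the lattice.

Fix $\beta,F>0$. Given $h$, let $X=(X_t)_{t\ge0}$ be the Markov chain started at $0$ which jumps from $x$ to a neighbor $y$ at rate
$$q(x,y)=e^{-\beta(U_y-U_x)_+},\qquad U_x:=h_x-Fx_1 .$$
These are the Miller–Abrahams, or Metropolis, rates. The lower and upper speeds of the walk are
$$\underline v:=\liminf_{t\to\infty}\frac{X_t\cdot e_1}{t},\qquad \overline v:=\limsup_{t\to\infty}\frac{X_t\cdot e_1}{t}.$$
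Set
$$c_*:=\frac{4}{3\pi^{3/2}}=\frac{8}{3\pi}\cdot\frac1{\sqrt{4\pi}}.$$

**Theorem 1.1 (Poole–Frenkel law).** *Let $F=F(\beta)$ satisfy*
$$\frac{\beta F}{(\log\beta)^4}\to\infty\quad\text{and}\quad\frac F\beta\to0\qquad\text{as }\beta\to\infty.\tag{1.2}$$
*For every $\varepsilon>0$ and all sufficiently large $\beta$, almost surely both $v=\underline v$ and $v=\overline v$ are positive and satisfy*
$$\Big|\log v+\tfrac12\sigma^2\beta^2-c_*\beta^{3/2}\sqrt F\Big|\le\varepsilon\,\beta^{3/2}\sqrt F .$$

Every fixed $F>0$ satisfies (1.2). The same estimate holds for the mobility $v/F$, since $\log F$ is negligible. Time is sent to infinity before $\beta$. We do not prove that $\underline v=\overline v$.

### 1.2 The optimal trap

The speed is determined by rare deep traps, whose depth competes with their probability. Orient the edges in the positive coordinate directions. Write $\nabla u$ for the increments of $u$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $\ell^2$ product and norm on edges. Let $\mathcal H$ be the completion of the finitely supported functions under $\|\nabla\cdot\|$. For $\psi\in\mathcal H$ and $f>0$, the *depth* of the origin is
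$$D_f(\psi):=\inf_\gamma\ \sup_{x\in\gamma}\ \big(\psi(x)-fx_1-\psi(0)\big),$$
where $\gamma$ ranges over infinite self-avoiding paths from $0$. Define
$$\Psi(f):=\sup_{\psi\in\mathcal H}\Big\{D_f(\psi)-\tfrac12\|\nabla\psi\|^2\Big\}\ge0 .$$

**Theorem 1.2 (Value of the optimal trap).** *As $f\downarrow0$, we have $\Psi(f)=\frac12\sigma^2-(c_*+o(1))\sqrt f$.*

The dynamics also requires nearly optimal traps which are easy to enter. Their length scale is
$$r:=(4\pi f)^{-1/2}.$$

**Theorem 1.3 (Accessible traps).** *For every $\varepsilon>0$ there is $K\ge2$ with the following property. For all small $f$ there are a function $\psi$ supported in $\{|x|\le Kr\}$ and a set $0\in\mathcal S\subset\{|x|<r\}$ such that:*

*(a) with $H:=\min_{x\in\partial\mathcal S}(\psi(x)-fx_1)-\psi(0)$,*
$$H-\tfrac12\|\nabla\psi\|^2\ge\tfrac12\sigma^2-(c_*+\varepsilon)\sqrt f;$$

*(b) $\psi(x)-fx_1$ does not increase as $x$ moves towards $0$ along the negative first axis;*

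*(c) $\sum_x|\Delta\psi(x)|\le K$.*

### 1.3 Interpretation and context

In many disordered organic solids the mobility of a charge grows like $\exp(c\sqrt F)$ over a wide range of fields [9]. The law is named after its resemblance to field-assisted escape from a charged impurity [6], although these materials are not thought to contain enough such impurities.

Gartstein and Conwell [8] proposed spatial correlations of the energies as the cause. Novikov and Vannikov [14] observed that random dipoles produce a covariance decaying like $A/|x|$. Dunlap, Parris and Kenkre [5] then treated transport along a *line* in such a landscape and obtained
$$\log v\approx-\sigma^2\beta^2+2\beta^{3/2}\sqrt{AF}.\tag{1.3}$$
Their computation relies on an explicit formula for the speed which is special to one dimension.

For three dimensions, Novikov, Dunlap, Kenkre, Parris and Vannikov [13] fitted simulations by a formula with the same power $\beta^{3/2}\sqrt F$. See [12] for a review, and [18] for optimal fluctuation calculations on the line. To our knowledge, the three-dimensional law had not been proved, and its coefficient had not been derived.

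In our model $A=1/(4\pi)$, so Theorem 1.1 reads
$$\log v\approx-\tfrac12\sigma^2\beta^2+\tfrac8{3\pi}\beta^{3/2}\sqrt{AF}.$$
The landscape simulated in [13] has $A\approx0.75\sigma^2$ in lattice units. For that value our formula gives about $0.74\,\sigma\beta^{3/2}\sqrt F$, while the fitted coefficient is $0.78$. This comparison is only indicative. The simulations use a slightly different model at moderate temperatures, where the coefficient of $\sigma^2\beta^2$ is fitted as $9/25$.

Trapping of biased walks is well understood in several independent environments, notably percolation clusters [7, 17]. Those works use regeneration times, which the non-summable correlations make unavailable here.

### 1.4 Heuristics

A trap of shape $\beta\psi$ occurs with probability about $\exp(-\frac12\beta^2\|\nabla\psi\|^2)$. It holds the walk for a time $\exp(\beta^2D_f(\psi))$, where $f=F/\beta$. One therefore expects $1/v\approx\exp(\beta^2\Psi(f))$.

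Without a force, the best shape is the Coulomb well $\psi=-g$. The force lowers its barrier by $2\sqrt{Af}$, which would give the coefficient $2$ of (1.3). However, the landscape can also raise a wall across the exit. An infinite flat wall gives the coefficient $1$, by the method of images. The best wall is the downstream face of a lens of radius $r$ centered at the bottom of the well, and it gives $8/(3\pi)$.

It remains to show that the walk meets traps at roughly their spatial frequency. In one direction, the short-range part of the field is fresh whenever the walk approaches a new region, and the long-range part is harmless along every path. In the other direction, a lattice line is cheap to prescribe. We can therefore attach to the trap a thin channel which leads the walk into it.

### 1.5 Open questions

We expect that $\underline v=\overline v$, and that the theorem holds for all $\beta^{-1}\ll F\ll\beta$. It would also be interesting to treat quadrupolar disorder, whose covariance decays like $|x|^{-3}$. Our solution of the variational problem uses the locality of the Dirichlet energy and does not cover that case.

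### 1.6 Outline and notation

Section 2 proves Theorem 1.1, assuming Theorems 1.2 and 1.3 and one proposition about the field. These are proved in Sections 3 and 4. The appendix contains a counting lemma.

We write $B_k(x)$ for the lattice ball of radius $k$ in the supremum norm, and $\partial$ for the outer vertex boundary. An *animal* is a finite connected subset of $\mathbb Z^3$ containing $0$. Constants $c,C$ may change from line to line and never depend on $\beta$ or $F$. For $\phi\in\mathcal H$ we use
$$\|\phi\|_\infty\le\|\nabla\phi\|,\qquad\sum_x\phi(x)^6\le C\|\nabla\phi\|^6.\tag{1.4}$$
The first bound follows from $\phi(x)=\langle\nabla g(\cdot-x),\nabla\phi\rangle$. The second is the Sobolev inequality.

## 2. The speed

Throughout this section $\beta$ is large, $\beta^{-1}\le F\le\beta$, and $f=F/\beta$. We set
$$M:=60\sqrt{\log\beta},\quad\Theta:=\beta\log\beta,\quad L:=\lceil\beta^{50}\rceil,\quad L_j:=2^jL,\quad\Lambda:=\beta^{3/2}\sqrt F .$$

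### 2.1 High-level proof

The first ingredient describes the field around each site. The variable $T_x$ measures the size of a local fluctuation, and $J_x$ is the largest scale at which the field is irregular.

**Proposition 2.1.** *One can realize $h$ as the sum of two independent stationary Gaussian fields $h^0$ and $h-h^0$, where the covariance of $h^0$ vanishes beyond sup-distance $L$. There are random variables $T_x\ge0$ and $J_x\in\{0,1,\dots\}$ such that:*

*(i) $T_x$ is a fixed function of $(h^0_{x+y})_{y\in B_L(0)}$, and $\mathbf P(T_x>t)\le e^{-t^2/2}$.*

*(ii) For all $y$, we have $|h_y|\le2\max(L_{J_x},|y-x|_\infty)^{1/5}$. If $J_x=0$, there is $\phi\in\mathcal H$ with $\|\nabla\phi\|=T_x$ and $|h-\phi|\le M+1$ on $B_L(x)$.*

*(iii) Almost surely, in every sufficiently large animal, the fractions of sites with $T_x>0$, with $T_x^2>\Theta$, and with $J_x=j$ are at most $1/4$, $e^{-\Theta/13}$ and $\exp(-L_j^{1/4}/7)$ respectively, simultaneously for all $j\ge1$.*

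The next two statements compare time and displacement with the size of the range $\mathcal R_t:=\{X_s:s\le t\}$.

**Proposition 2.2.** *Almost surely, $t\le\exp(\beta^2\Psi(f)+4\beta M)\,|\mathcal R_t|$ for all large $t$.*

**Proposition 2.3.** *Almost surely, $|\mathcal R_t|\le e^{4\beta M}X_t\cdot e_1$ for all large $t$.*

The last ingredient says that a walk facing unexplored territory may fall into a nearly optimal trap.

**Proposition 2.4.** *Assume (1.2) and fix $\varepsilon\in(0,1)$. For large $\beta$ there are an integer $\ell\le L/2$ and numbers $p,\tau>0$ with*
$$\log(p\tau)\ge\tfrac12\sigma^2\beta^2-(c_*+3\varepsilon)\Lambda$$
*such that the following holds. For $z\in\mathbb Z^3$, let $B^z:=B_{\ell-1}(z+\ell e_1)$. Condition on $h$ outside $B^z$, and suppose that*
$$|h-\phi|\le M+1\ \text{ on }B_L(z)\setminus B^z\quad\text{for some }\phi\in\mathcal H\text{ with }\|\nabla\phi\|^2\le\Theta.\tag{2.1}$$
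*Then the walk started at $z$ stays in $B_{L-1}(z)$ up to time $\tau$ with conditional probability at least $p$.*

*Proof of Theorem 1.1.* Propositions 2.2 and 2.3 give
$$\underline v\ge\exp(-\beta^2\Psi(f)-8\beta M).$$
Since $\beta^2\sqrt f=\Lambda$ and $\beta M=o(\Lambda)$, the lower bound follows from Theorem 1.2.

For the upper bound, let $t_k$ be the hitting time of the plane $\{x_1=kL\}$, which is finite, and let $z_k:=X_{t_k}$. Let $\mathcal F_k$ be generated by the walk up to time $t_k$ and by $h$ on $\{x_1\le(k+1)L\}\setminus B^{z_k}$. These $\sigma$-fields increase, and $E_k:=\{t_{k+1}-t_k\ge\tau\}$ belongs to $\mathcal F_{k+1}$.

The law of the walk up to time $t_k$ involves $h$ only on $\{x_1\le kL\}$, which is disjoint from $B^{z_k}$. Hence, given $\mathcal F_k$, the field in $B^{z_k}$ has its usual conditional law given its boundary values. Call $k$ *favorable* if (2.1) holds for $z=z_k$. For such $k$, Proposition 2.4 gives $\mathbf P(E_k\mid\mathcal F_k)\ge p$.

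By Proposition 2.1(ii), $k$ is favorable if $J_{z_k}=0$ and $T_{z_k}^2\le\Theta$. The sites $z_0,\dots,z_{n-1}$ are distinct and lie in the animal $\mathcal R_{t_n}$, which has at most $e^{4\beta M}nL$ sites for large $n$. By Proposition 2.1(iii), the number of unfavorable $k<n$ is at most
$$\Big(e^{-\Theta/13}+\sum_{j\ge1}e^{-L_j^{1/4}/7}\Big)e^{4\beta M}nL\le\frac n2 .$$
The strong law for bounded martingale differences now gives $\liminf_n t_n/n\ge p\tau/2$. Thus $\overline v\le2L/(p\tau)$. As $\log L=o(\Lambda)$ and $\varepsilon$ is arbitrary, the theorem follows. ∎

### 2.2 Key dynamical lemmas

The walk is reversible for $\pi(x)=e^{-\beta U_x}$, with conductances $c_{xy}=\min(\pi(x),\pi(y))$. Its generator $\mathcal L$ is bounded and self-adjoint on $\ell^2(\pi)$, and its Dirichlet form is $\mathcal E(u)=\sum_ec_e(\nabla u)_e^2$. We write $P_x^h$ and $E_x^h$ for its law and expectation given $h$.

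Put $\langle z\rangle:=1+|z|_\infty$ and $C_0:=\sum_z\langle z\rangle^{-4}$. Our substitute for the escape time from $x$ is
$$W_x:=4C_0^2\,\inf_\gamma\ \sup_{y\in\gamma}\ \langle y-x\rangle^8e^{\beta(U_y-U_x)},$$
with $\gamma$ ranging over infinite self-avoiding paths from $x$. Define also
$$\Gamma(t):=\min\Big(\beta^2\Psi(f)+\frac{t^2}2,\ 2\beta t\Big),\qquad Z_x:=\begin{cases}e^{3\beta M},&J_x=0,\\ \exp(5\beta L_{J_x}^{1/5}),&J_x\ge1.\end{cases}$$

**Lemma 2.5.** *For every $x$, we have $W_x\le e^{\Gamma(T_x)}Z_x$.*

*Proof.* Take $x=0$ and write $J=J_0$, $T=T_0$. We use a path which runs inside $B_{L_J}(0)$ to the face $\{y_1=L_J\}$ and then continues straight in direction $e_1$. On the straight part $k:=y_1=|y|_\infty>L_J$, so Proposition 2.1(ii) gives
$$U_y-U_0\le4k^{1/5}-Fk\le-Fk/2 .$$
Since $\beta F\ge1$, this part contributes at most $1$ to the supremum.

If $J\ge1$, go straight inside the box as well. There $U_y-U_0\le4L_J^{1/5}$, and the claim follows.

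If $J=0$, take $\phi$ from Proposition 2.1(ii). Passing from $\phi$ to $h$ changes energy differences in the box by at most $2(M+1)$. It therefore suffices to reach the face $\{y_1=L\}$ along a path in $B_L(0)$ on which
$$\phi(y)-Fy_1-\phi(0)\le\Gamma(T)/\beta+3.\tag{2.2}$$
If $T>4\beta$, then $\Gamma(T)=2\beta T$, and the straight path works by (1.4).

Suppose that $T\le4\beta$. The straight ray shows that $D_F(\phi)\le2T$. Also $D_F(\phi)=\beta D_f(\phi/\beta)$, so the definition of $\Psi$ gives $\beta D_F(\phi)\le\Gamma(T)$. Take an infinite path on which the left side of (2.2) is at most $D_F(\phi)+1$, and follow it until $|y|_\infty=L$.

It cannot stop on $\{y_1=-L\}$, where the left side of (2.2) is at least $FL-8\beta>8\beta+1$. If it stops on $\{y_1=L\}$, we are done. Otherwise it has met at least $L$ distinct lines parallel to $e_1$. By (1.4), at most $C\beta^6<L$ sites have $|\phi|>1$, so $|\phi|\le1$ on one of these lines. Leave the path along that line in direction $e_1$, and erase loops. This adds at most $2$ to the maximum, proving (2.2). ∎

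**Lemma 2.6 (Hardy inequality).** *For $u\in\ell^2(\pi)$,*
$$\sum_x\frac{\pi(x)u(x)^2}{W_x}\le\frac12\,\mathcal E(u).$$
*In particular, the walk is transient.*

*Proof.* By density we may take $u$ finitely supported. Let $\bar e$ be an endpoint of the edge $e$ with the larger value of $U$, so that $c_e=\pi(\bar e)$. For an infinite self-avoiding path $\gamma$ from $x$, Cauchy–Schwarz gives
$$u(x)^2\le2C_0\sum_{e\in\gamma}\langle\bar e-x\rangle^4(\nabla u)_e^2 .$$
Multiply by $\pi(x)$, divide by the supremum in the definition of $W_x$, and optimize over $\gamma$. This yields
$$\frac{\pi(x)u(x)^2}{W_x}\le\frac1{2C_0}\sum_e\langle\bar e-x\rangle^{-4}c_e(\nabla u)_e^2 .$$
Now sum over $x$. ∎

Let $\lambda_x$ be the total time that the walk spends at $x$. The next proof uses the last-exit factorization familiar from loop-erased random walk [11, Chapter 9].

**Lemma 2.7.** *For every finite $S\subset\mathbb Z^3$, we have $E_0^h\exp\big(\sum_{x\in S}\lambda_x/W_x\big)\le2^{|S|}$.*

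*Proof.* Let $w=\mathbf 1_S/W$. For $D\subset S$, set
$$u_D(x):=E_x^h\big[e^{\int_0^\infty w(X_t)dt};\ X\text{ never visits }D\big].$$
We show by induction on $|S\setminus D|$ that
$$u_D(x)\le2^{|S\setminus D|}P_x^h(X\text{ never visits }D).$$
The case $D=S$ is trivial. By the strong Markov property at the first visit to $S\setminus D$, it is enough to treat $x\in S\setminus D$. Decomposing at the last departure from $x$,
$$u_D(x)=G_D^w(x,x)\sum_yq(x,y)\,u_{D\cup\{x\}}(y),$$
where $G_D^w$ is the Green function of $\mathcal L+w$ with killing on $D$. The same identity holds with $w=0$.

By Lemma 2.6, for $s>0$ we have $s-\mathcal L-w\ge\frac12(s-\mathcal L)$ as quadratic forms on functions vanishing on $D$. Inverting and letting $s\downarrow0$ gives $G_D^w(x,x)\le2G_D^0(x,x)$. This completes the induction. ∎

### 2.3 Time and displacement per visited site

*Proof of Proposition 2.2.* Write $N=|\mathcal R_t|$, which tends to infinity. Put $b:=2(\beta+1)$ and $Y_x:=\exp((1+1/\beta)\Gamma(T_x))$. By Lemma 2.5 and Hölder's inequality, with all sums over $x\in\mathcal R_t$,
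$$t\le\sum\lambda_x\le\Big(\sum Y_x\Big)^{\beta/(\beta+1)}\Big(\sum Z_x^b\Big)^{1/b}\Big(\sum(\lambda_x/W_x)^b\Big)^{1/b}.\tag{2.3}$$
We bound the three sums, almost surely for large $t$.

*Step 1.* On $\{T_x\le10\beta\}$ we have $\log Y_x\le\beta^2\Psi(f)+T_x^2/2+20\beta$. On the complement, $\log Y_x\le T_x^2/4$. Proposition 2.1(i) gives
$$\mathbf E[e^{T_x^2/2};\,T_x\le10\beta]\le1+50\beta^2,\qquad\mathbf E\,e^{T_x^2/4}\le2 .$$
Hence $\mathbf EY_x\le\exp(\beta^2\Psi(f)+21\beta)$.

Tile $\mathbb Z^3$ by cubes $Q$ of side $L$, and let $Y_Q:=\sum_{x\in Q}Y_x$. Say that the walk *approaches* $Q$ when it first comes within sup-distance $3L$ of $Q$. Its law up to that time involves $h$ only at distance at least $3L$ from $Q$. Those values are independent of $Y_Q$.

Split the cubes into a bounded number of classes, with cubes of the same class more than $7L$ apart. Fix distinct $Q_1,\dots,Q_i$ in one class. Consider the $P_0^h$-probability that these are, in order, the first $i$ cubes of the class to be approached. This probability and $Y_{Q_1},\dots,Y_{Q_{i-1}}$ are jointly independent of $Y_{Q_i}$.

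Therefore the variables $Y_Q$ of a class, listed in order of approach, are i.i.d. under the annealed law. If the list terminates, we complete it with independent copies. At most $CN$ cubes are approached by time $t$, so the strong law gives
$$\sum Y_x\le CL^3\exp(\beta^2\Psi(f)+21\beta)\,N .$$

*Step 2.* Since $L^{1/20}\ge\beta^{5/2}$, Proposition 2.1(iii) gives
$$\sum Z_x^b\le N\Big(e^{3b\beta M}+\sum_{j\ge1}\exp\big(5b\beta L_j^{1/5}-L_j^{1/4}/7\big)\Big)\le2Ne^{3b\beta M}.$$

*Step 3.* By Lemma 2.7, the probability that $\lambda_x/W_x>j$ for all $x\in S$ is at most $(2e^{-j})^{|S|}$. By Lemma A.1, at most $Ce^{-j/6}N$ sites of $\mathcal R_t$ satisfy $\lambda_x/W_x>j$, simultaneously for all integers $j\ge0$. Thus $\sum(\lambda_x/W_x)^b\le(Cb)^bN$.

Inserting the three bounds in (2.3) proves the proposition. ∎

*Proof of Proposition 2.3.* Spectral bounds were used to control biased walks in [17]. We use a weighted version. By Lemma 2.6, $\mathcal L+1/W\le0$ on $\ell^2(\pi)$. With $A_t:=\int_0^tW_{X_s}^{-1}ds$, the Feynman–Kac formula gives
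$$E_0^h[e^{A_t};\,X_t=x]\le\sqrt{\pi(x)/\pi(0)} .$$
Consequently, for $t\ge1$,
$$E_0^h\Big[\exp\Big(A_t-\frac\beta2(U_0-U_{X_t})\Big);\ |X_t|_\infty\le7t\Big]\le(15t)^3 .$$
The total jump rate is at most $6$, so eventually $|X_t|_\infty\le7t$. Also $\max_{B_{7t}(0)}|h|=O(\sqrt{\log t})$ almost surely. By Markov's inequality and Borel–Cantelli, for all large integers $t$,
$$A_t\le\frac{\beta F}2X_t\cdot e_1+6\log t .\tag{2.4}$$

Write again $N=|\mathcal R_t|$. By Proposition 2.1(iii), at least $N/2$ sites of the range have $T_x=J_x=0$. At these sites $W_x\le e^{3\beta M}$.

The holding times at first visits, multiplied by the total jump rates, are i.i.d. standard exponentials. Since $e^{-1/5}>3/4$, eventually at least $3N/4$ of the first $N$ such holding times exceed $1/30$. All but possibly the last are completed by time $t$. Hence
$$A_t\ge e^{-3\beta M}N/200 .$$
By Proposition 2.2, $N$ grows at least linearly in $t$. Thus (2.4) gives $X_t\cdot e_1\ge2e^{-4\beta M}N$ for large integers $t$. The number of jumps in $[t,t+1]$ is almost surely $o(t)$, so the claim follows for real $t$. ∎

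### 2.4 Entering a trap

*Proof of Proposition 2.4.* Take $K,\psi,\mathcal S,H$ from Theorem 1.3, and set
$$\ell:=\lceil(K+4)r\rceil,\qquad d:=\lceil\varepsilon r\rceil,\qquad m:=M+1+\sqrt{\Theta\log\beta/d}.$$
Note that $\beta^2/r=\sqrt{4\pi}\,\Lambda$ and $\beta Fr=\Lambda/\sqrt{4\pi}$. By (1.2), we have $r\to\infty$, $r=o(\beta)$, and
$$\Theta\log\beta+\ell M^2+\beta m=o(\Lambda).\tag{2.5}$$
Write $B=B^z$, $o=z+\ell e_1$ and $\psi_o=\psi(\cdot-o)$. The sets $o+\partial\mathcal S$ and $\operatorname{supp}\Delta\psi_o$, and the support of $\psi_o$, are at distance more than $2d$ from $\partial B$. The channel will be
$$I:=\{z+je_1:1\le j\le\ell\}.$$

*Step 1: the conditional mean.* By the Markov property of the free field, $h=\varphi+h^B$. Here $\varphi$ equals $h$ outside $B$ and is harmonic in $B$, while $h^B$ is an independent free field in $B$ with zero boundary values.

In (2.1), replace $\phi$ inside $B$ by its harmonic extension. This does not increase its energy. By the maximum principle, $|\varphi-\phi|\le M+1$ on $B_L(z)$.

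For $x\in B$, let $\omega_x$ be the harmonic measure of $\partial B$ from $x$. Then $\phi(x)=\langle\nabla(g*\omega_x),\nabla\phi\rangle$, and
$$\|\nabla(g*\omega_x)\|^2=\sum_y\omega_x(y)g(x-y)\le C/\operatorname{dist}(x,\partial B).$$
Hence
$$|\phi(x)|\le C\sqrt{\Theta/\operatorname{dist}(x,\partial B)} .\tag{2.6}$$
In particular, $|\varphi|\le m$ at sites of $B$ at distance at least $d$ from $\partial B$. Also,
$$\sum_{x\in I}\varphi(x)^2\le C(\ell M^2+\Theta\log\beta)=o(\Lambda).\tag{2.7}$$

The surfaces $\Sigma_k=\{x:|x-z|_\infty=k\}$, for $d\le k\le2d$, are disjoint. Fix one whose edges carry at most $\Theta/d$ of the energy of $\phi$. It is a union of six planar square grids, so the effective resistance between any two of its sites is at most $C\log k$. The oscillation of $\phi$ on $\Sigma_k$ is therefore at most $Cm$. Applying (2.6) at $z+ke_1\in\Sigma_k$, we obtain
$$|\varphi|\le Cm\quad\text{on }\Sigma_k.\tag{2.8}$$

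*Step 2: creating the trap and the channel.* Let $\mathcal K$ be the set of functions $\zeta$ vanishing outside $B$ with $|\zeta|\le M$ on $B$ and $|\zeta|\le1/\beta$ on $I$.

Šidák's inequality [15] states that a centered Gaussian vector lies in a product of symmetric intervals with probability at least the product of the marginal probabilities. The variances of $h^B$ are at most $1$, so
$$\mathbf P(h^B\in\mathcal K)\ge\tfrac12(c/\beta)^\ell=e^{-o(\Lambda)} .$$
Let $\kappa:=\beta\psi_o-\varphi\mathbf 1_I$. Summation by parts, Theorem 1.3(c), (2.5) and (2.7) give
$$\|\nabla\kappa\|^2\le\beta^2\|\nabla\psi\|^2+2K\beta m+12\sum_{x\in I}\varphi(x)^2=\beta^2\|\nabla\psi\|^2+o(\Lambda).$$
Since $\mathcal K$ is symmetric, the Cameron–Martin formula and Jensen's inequality yield
$$\mathbf P(h^B\in\kappa+\mathcal K)\ge\exp\big(-\tfrac12\beta^2\|\nabla\psi\|^2-o(\Lambda)\big).\tag{2.9}$$
From now on we work on this event, so that $h=\varphi\mathbf 1_{I^c}+\beta\psi_o+\zeta$ with $\zeta\in\mathcal K$.

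*Step 3: the first step into the channel.* Let $z'=z+e_1$. If $U_{z'}\le U_z$, the first jump goes to $z'$ with probability at least $1/6$.

Otherwise $c_{zz'}=\pi(z')$. By (2.8), the total conductance $\mathcal C$ of the edges leaving $B_k(z)$ satisfies
$$\mathcal C\le Cd^2e^{\beta(Cm+2dF)}c_{zz'} .$$
Put $c(z)=\sum_yc_{zy}$. An excursion from $z$ begins with a jump to $z'$ with probability $c_{zz'}/c(z)$. It leaves $B_k(z)$ with probability at most $\mathcal C/c(z)$, since effective conductance is bounded by the conductance of any cutset. The walk thus reaches $z'$ before leaving $B_k(z)$ with probability at least $c_{zz'}/(c_{zz'}+\mathcal C)$.

As $2\beta dF\le\varepsilon\Lambda$, in both cases this probability is at least $\exp(-\varepsilon\Lambda-o(\Lambda))$.

*Step 4: reaching the bottom and staying there.* By Theorem 1.3(b), each forward step in $I$ raises $U$ by at most $2/\beta$. From $z'$, the walk therefore goes straight to $o$ with probability at least $(e^{-2}/6)^\ell=e^{-o(\Lambda)}$.

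On $o+\partial\mathcal S$ we have $U\ge U_o+\beta H-3m$. The time spent at $o$ before leaving $o+\mathcal S$ is exponential. Its mean is $\pi(o)$ divided by the effective conductance from $o$ to $o+\partial\mathcal S$, and so is at least
$$\tau:=(Cr^3)^{-1}\exp(\beta^2H-3\beta m).$$
This time exceeds $\tau$ with probability at least $1/e$.

Throughout, the walk stays in $B\cup B_k(z)\subset B_{L-1}(z)$. All the bounds are uniform over environments satisfying (2.1). Let $p$ be the product of the probability bounds in Steps 2–4. Then
$$\log(p\tau)\ge\beta^2\big(H-\tfrac12\|\nabla\psi\|^2\big)-\varepsilon\Lambda-o(\Lambda),$$
and Theorem 1.3(a) finishes the proof. ∎

## 3. The optimal trap

### 3.1 A bound by reflection

The wall of a trap may have any shape. Nevertheless, its depth can be bounded using charges on the single plane $\Pi:=\{x\in\mathbb Z^3:x_1=0\}$.

**Proposition 3.1.** *Let $\nu:\Pi\to[0,2f]$ be finitely supported, and let $\mu=\delta_0-\nu$. Then*
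$$\Psi(f)\le\tfrac12\sum_{x,y}\mu(x)\mu(y)g(x-y).$$

*Proof.* Let $G=g*\mu$, so that the right side equals $\frac12\|\nabla G\|^2$. Fix $\psi\in\mathcal H$. We may assume that $D_f(\psi)>0$. Take $0<D<D_f(\psi)$, and set
$$u(x):=\psi(0)+D-\psi(x)+fx_1 .$$
The component $S$ of $0$ in $\{u>0\}$ is finite, since otherwise it would contain an infinite self-avoiding path from $0$. Let $w=u\mathbf 1_S\ge0$, and write $\mathbf f:=f\nabla x_1$. Since $u\le0$ on $\partial S$,
$$\nabla w=s\,(\mathbf f-\nabla\psi)$$
for some function $s$ on edges with values in $[0,1]$.

Define a weight $a$ on edges. It equals $1$ on edges inside $\Pi$, it equals $2$ on the other edges inside $\{x_1\ge0\}$, and it vanishes elsewhere. For any function $k$, put $\tilde k(x)=k(|x_1|,x_2,x_3)$.

The function $G-f|x_1|$ is even in $x_1$, and
$$-\Delta(G-f|x_1|)=\delta_0-\nu+2f\mathbf 1_\Pi\ge\delta_0 .$$
Therefore
$$D=w(0)\le\langle\nabla(G-f|x_1|),\nabla\tilde w\rangle=\langle a(\nabla G-\mathbf f),\nabla w\rangle .$$
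Since $\mu$ is supported on $\Pi$, we also have
$$\langle a\nabla G,\nabla\psi\rangle=\langle\nabla G,\nabla\tilde\psi\rangle=\sum_x\mu(x)\psi(x)=\langle\nabla G,\nabla\psi\rangle .$$
Combining the last two displays gives
$$D\le\sum_e\Big[as\,(\nabla G-\mathbf f)(\mathbf f-\nabla\psi)+(a-1)\nabla G\,\nabla\psi\Big]_e .$$
Each summand is at most $\frac12(\nabla G)^2+\frac12(\nabla\psi)^2$:

- If $a=0$, the summand is $-\nabla G\,\nabla\psi$.
- If $a=1$, then $\mathbf f=0$ and the summand is $-s\nabla G\,\nabla\psi$.
- If $a=2$, the inequality $xy\le(x+y)^2/4$ bounds it by $\frac12(\nabla G-\nabla\psi)^2+\nabla G\,\nabla\psi$.

Summing over edges and letting $D\uparrow D_f(\psi)$ proves the proposition. ∎

### 3.2 An explicit solution in the continuum

Optimizing over $\nu$ leads to a mixed boundary value problem for a disc, of a type classically solved in spheroidal coordinates [16]. We write down its solution and verify it.

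For $y\in\mathbb R^3$, let $R=|y|$ and $\varrho=(y_2^2+y_3^2)^{1/2}$. Define $\xi\ge0$ and $\eta\in[0,1]$ by
$$|y_1|=\xi\eta,\qquad\varrho^2=(1+\xi^2)(1-\eta^2),$$
so that $R^2=1+\xi^2-\eta^2$. In the plane $\{y_1=0\}$, the unit disc $\mathbb D$ is $\{\xi=0\}$ and its exterior is $\{\eta=0\}$. Set
$$\Phi:=\frac2\pi\Big[\frac1R\arctan\frac\eta R-\eta\,(1+\xi\arctan\xi)\Big],\qquad N:=\Phi+|y_1|,\qquad V:=\frac1R-N .$$
On the plane, define the density
$$n:=\begin{cases}\dfrac1{2\pi},&\varrho\le1,\\[2mm] \dfrac1{\pi^2}\Big(\arcsin\dfrac1\varrho-\dfrac{\sqrt{\varrho^2-1}}{\varrho^2}\Big),&\varrho>1 .\end{cases}$$
It is continuous, takes values in $[0,\frac1{2\pi}]$, and is $O(\varrho^{-3})$.

**Lemma 3.2.** *We have $V(y)=\int n(y')|y-y'|^{-1}dy'$, with the integral over the plane, and $N=O(R^{-2})$ at infinity. On the plane, $\Phi$ is non-negative and vanishes outside $\mathbb D$. Moreover,*
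$$V(0)=\frac4\pi,\qquad\int_{\mathbb D}\Phi=\frac83,\qquad\int Vn=\frac8{3\pi}.$$

*Proof.* For axially symmetric functions, Laplace's equation reads
$$\partial_\xi\big((1+\xi^2)\partial_\xi u\big)+\partial_\eta\big((1-\eta^2)\partial_\eta u\big)=0 .$$
Both $\arctan\xi$ and $\eta(1+\xi\arctan\xi)$ solve it. Inversion in the unit sphere sends $(\xi,\eta)$ to $(\eta/R,\xi/R)$, so $R^{-1}\arctan(\eta/R)$ is the Kelvin transform of $\arctan\xi$. Hence $V$ is harmonic off the plane.

At infinity, $1+\xi\arctan\xi=\frac\pi2\xi+O(\xi^{-2})$, which gives $N=O(R^{-2})$. Near the origin, use $\arctan(\eta/R)=\frac\pi2-\arctan(R/\eta)$. This shows that $V$ is continuous there, with $V(0)=4/\pi$.

We next compute the normal derivative from the side $y_1>0$, away from the origin and the unit circle. On the disc, $\partial_1\Phi=0$, because $\Phi$ is even in $\xi$. Outside the disc, expanding in $\eta=y_1/\xi$ gives
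$$\partial_1\Phi=-\frac2\pi\Big(\frac{\xi}{\varrho^2}+\arctan\xi\Big),\qquad\xi=\sqrt{\varrho^2-1}.$$
In both cases $\partial_1V=-2\pi n$.

The potential of $n$ is also even in $y_1$ and has the same normal derivative. Its difference with $V$ is thus bounded, tends to zero at infinity, and is harmonic outside a point and a circle. That set is polar, so the difference vanishes.

Finally, on the disc,
$$\Phi=\frac2\pi\Big(\frac{\arccos\varrho}\varrho-\sqrt{1-\varrho^2}\Big)\ge0,$$
and its integral is $4(1-\frac13)=\frac83$. Since $V=1/\varrho-\Phi$ on the plane,
$$\int Vn=V(0)-\frac1{2\pi}\cdot\frac83=\frac8{3\pi}.\qquad∎$$

The trap is the lens $\Omega:=\{\Phi>0\}\cup\{0\}$. It is open, and it lies in the open unit ball because $\arctan(\eta/R)\le\eta/R$. Define
$$\vartheta:=\min(y_1,N)\,\mathbf 1_{\{y_1>0\}},\qquad\chi:=V+2\vartheta .$$

**Lemma 3.3.** *The function $\chi$ is continuous, equals $1/R+O(R^{-2})$ at infinity, and satisfies*
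$$\chi-\frac1R-y_1=0\ \text{ on }\partial\Omega,\qquad\partial_1\chi\le1\ \text{ on }\{y_1<0\},\qquad\frac1{8\pi}\int|\nabla\chi|^2=\frac8{3\pi}.$$

*Proof.* On the plane $N=\Phi\ge0$, so $\vartheta$ is continuous and vanishes there. The function $\chi-1/R-y_1$ equals $-\Phi$ for $y_1\le0$ and $-|\Phi|$ for $y_1>0$. This gives the boundary condition and the behavior at infinity. For $y_1<0$,
$$\partial_1\chi=\int n(y')\frac{|y_1|}{|y-y'|^3}\,dy'\le2\pi\sup n=1 .$$

It remains to compute the energy. By Lemma 3.2,
$$\int|\nabla V|^2=4\pi\int Vn=\frac{32}3 .$$
The function $\vartheta$ has finite energy and vanishes on the plane and at infinity. Since $V$ is harmonic in the half-space, $\int\nabla\vartheta\cdot\nabla V=0$. Integrating along rays from the origin gives $\int\nabla\vartheta\cdot\nabla(1/R)=0$. Hence $\int\nabla\vartheta\cdot\nabla N=0$.

Almost everywhere in $\{y_1>0\}$, the gradient $\nabla\vartheta$ equals $e_1$ or $\nabla N$. Thus $(\nabla\vartheta-e_1)\cdot(\nabla\vartheta-\nabla N)=0$ there. As $\vartheta-N=-\Phi_+$, this reads
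$$|\nabla\vartheta|^2=\nabla\vartheta\cdot\nabla N-\partial_1\Phi_+ .$$
Integration gives $\int|\nabla\vartheta|^2=\int_{\mathbb D}\Phi=\frac83$. Therefore $\int|\nabla\chi|^2=\frac{32}3+4\cdot\frac83=\frac{64}3$. ∎

### 3.3 Proofs of the results on traps

Recall that $fr^2=1/(4\pi)$, so that $\frac8{3\pi}fr=c_*\sqrt f$.

*Proof of Theorem 1.3.* Fix $\delta>0$. Convolve $\chi$ with a narrow smooth probability kernel supported in $\{y_1>0\}$. This preserves the bound $\partial_1\chi\le1$ on $\{y_1\le0\}$. Then interpolate to $1/R$ with a cutoff at a large scale.

We obtain $K\ge2$ and a smooth function $\chi_\delta$, equal to $1/R$ for $R\ge K-1$, such that $\partial_1\chi_\delta\le1$ on the negative first axis and
$$\|\chi_\delta-\chi\|_\infty\le\delta,\qquad\frac1{8\pi}\int|\nabla\chi_\delta|^2\le\frac8{3\pi}+\delta .$$
Set
$$\psi(x):=\big(fr\,\chi_\delta(x/r)-g(x)\big)\mathbf 1_{\{|x|\le Kr\}},\qquad\mathcal S:=\mathbb Z^3\cap r\Omega .$$
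By (1.1),
$$\psi+g=fr\,\chi_\delta(\cdot/r)+E,\qquad|E(x)|\le C|x|^{-3}\mathbf 1_{\{|x|>Kr\}}.\tag{3.1}$$
Here $\|\nabla E\|^2=O(r^{-3})$. By Riemann sums, for small $f$,
$$\tfrac12\|\nabla(\psi+g)\|^2\le fr\Big(\frac8{3\pi}+2\delta\Big).$$
The left side equals $\frac12\|\nabla\psi\|^2+\psi(0)+\frac12\sigma^2$.

For $x\in\partial\mathcal S$, the point $x/r$ is within $1/r$ of $\partial\Omega$. Lemma 3.3 and (1.1) then give $\psi(x)-fx_1\ge-2\delta fr$. Hence
$$H-\tfrac12\|\nabla\psi\|^2\ge\tfrac12\sigma^2-fr\Big(\frac8{3\pi}+4\delta\Big),$$
which is (a) for small $\delta$.

For (b), recall that $g(ke_1)$ is non-increasing in $k\ge0$, by the reflection principle. Together with $\partial_1\chi_\delta\le1$, this handles the edges of the axis inside $\{|x|\le Kr\}$. On the remaining edges, $\psi=O(r^{-3})=o(f)$.

For (c), (3.1) shows that $\Delta\psi-\delta_0=O(r^{-3})$ uniformly. Its support has $O(r^3)$ sites. Enlarging $K$ in the statement, with $\psi$ unchanged, gives (c). ∎

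*Proof of Theorem 1.2.* Every infinite self-avoiding path from $0$ meets $\partial\mathcal S$, so $D_f(\psi)\ge H$. The lower bound thus follows from Theorem 1.3(a).

For the upper bound, apply Proposition 3.1 with
$$\nu(x)=r^{-2}n(x/r)\mathbf 1_{\{|x|\le Kr\}} .$$
This is admissible because $r^{-2}/(2\pi)=2f$. The bound obtained is
$$\Psi(f)\le\tfrac12\sigma^2-\sum_x\nu(x)g(x)+\tfrac12\sum_{x,y}\nu(x)\nu(y)g(x-y).$$
By (1.1), after multiplication by $4\pi r=1/(fr)$ the two sums converge to the corresponding integrals. The singularity $1/|y|$ causes no difficulty, as it is locally integrable in the plane. Letting $f\downarrow0$ and then $K\to\infty$, Lemma 3.2 gives
$$\limsup_{f\downarrow0}\frac{\Psi(f)-\sigma^2/2}{fr}\le-V(0)+\frac12\int Vn=-\frac8{3\pi}.\qquad∎$$

## 4. Estimates for the field

We use a standard finite-range decomposition by random walk length, as for example in [4]. We also use Borell's inequality [1]: if $Z$ is a centered Gaussian vector with Cameron–Martin unit ball $\mathcal B$, and $\mathbf P(Z\in A)\ge\frac12$, then
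$$\mathbf P(Z\notin A+t\mathcal B)\le e^{-t^2/2}\qquad\text{for all }t\ge0 .$$

*Proof of Proposition 2.1.* The lazy random walk kernel $P=\mathrm{Id}+\Delta/12$ is positive semidefinite. It satisfies
$$g=\frac1{12}\sum_{n\ge0}P^n,\qquad P^n(0,0)\le C(n+1)^{-3/2}.$$
We may therefore write $h=\sum_{j\ge0}h^j$ with independent stationary Gaussian fields $h^j$. The covariance of $h^0$ collects the terms $n\le L$, and that of $h^j$ collects the terms $L_{j-1}<n\le L_j$. The field $h^j$ has range $L_j$. For $j\ge1$, its variance is at most $CL_j^{-1/2}$.

*Step 1: the variables $T_x$.* Define
$$T_x:=\min\big\{\|\nabla\phi\|:\ \phi\in\mathcal H,\ |h^0-\phi|\le M\text{ on }B_L(x)\big\}.$$
By a union bound,
$$\mathbf P(T_x>0)\le2(2L+1)^3e^{-M^2/2}\le L^{-24}.$$
The covariance of $h^0$ is dominated by that of $h$ as a quadratic form. Hence the Cameron–Martin unit ball of $h^0$ on $B_L(x)$ consists of restrictions of functions $\phi\in\mathcal H$ with $\|\nabla\phi\|\le1$. Borell's inequality gives (i).

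*Step 2: the variables $J_x$.* For $j\ge1$, call $x$ *$j$-bad* if somewhere in $B_{L_j}(x)$
$$|h^j|>L_j^{-1/10}\qquad\text{or}\qquad|h^0+\dots+h^{j-1}|>L_j^{1/5}.$$
This has probability at most $CL_j^3\exp(-cL_j^{3/10})\le\exp(-L_j^{1/4})$. Let $J_x$ be the largest $j$ for which $x$ is $j$-bad, and $0$ if there is none. It is finite by Borel–Cantelli.

For $j>J_x$, on $B_{L_j}(x)$ we have
$$\sum_{i\ge j}|h^i|\le1\qquad\text{and}\qquad|h|\le L_j^{1/5}+1 .$$
Taking the least $j>J_x$ with $|y-x|_\infty\le L_j$ gives the first claim in (ii). Taking $j=1$ gives the second.

*Step 3: frequencies in animals.* The events $\{x\text{ is }j\text{-bad}\}$ are independent for sites more than $3L_j$ apart. The variables $T_x$ are independent for sites more than $3L$ apart. By Lemma A.1, the three fractions in (iii) are eventually at most
$$(9L)^3L^{-4},\qquad(9L)^3e^{-\Theta/12},\qquad(9L_j)^3\exp(-L_j^{1/4}/6).$$
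For large $\beta$, these imply the stated bounds. ∎

## Appendix A. Rare sites in animals

The following is a variant of the estimates for greedy lattice animals in [3]. Related network and counting arguments can be found in [2, 10].

**Lemma A.1.** *There is $p_0>0$ with the following property. Let $(\mathcal B_j)$ be a countable family of random subsets of $\mathbb Z^3$, and let $r_j\ge1$ and $p_j\in(0,p_0]$ satisfy $\sum_jp_j^{1/3}<\infty$. Suppose that*
$$\mathbf P(S\subset\mathcal B_j)\le p_j^{|S|}$$
*for every finite set $S$ whose sites are at mutual sup-distance greater than $r_j$. Then almost surely, every sufficiently large animal $\mathcal A$ satisfies*
$$|\mathcal A\cap\mathcal B_j|\le(3r_j)^3p_j^{1/6}|\mathcal A|\qquad\text{for all }j.$$

*Proof.* Suppose that $k$ given sites lie in an animal of size $N$. List them in the order in which a depth-first tour of a spanning tree, started at $0$, visits them. Their successive increments form a vector in $\mathbb Z^{3k}$ of $\ell^1$ norm at most $2N$. The number of such sets of $k$ sites is therefore at most
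$$2^{3k}\binom{2N+3k}{3k}\le(10N/k)^{3k}.$$

Call $(j,N)$ a *failure* if some animal of size $N$ contains $k=\lceil p_j^{1/6}N\rceil$ sites of $\mathcal B_j$ at mutual distance greater than $r_j$. This has probability at most $(10^3p_j^{1/2})^k$.

Each $k\ge1$ arises from at most $2p_j^{-1/6}$ values of $N$. If $p_0$ is small, the failure probabilities thus sum over $N$ to at most $Cp_j^{1/3}$. By Borel–Cantelli, there are almost surely only finitely many failures.

Any set of $n$ sites contains at least $n/(3r_j)^3$ sites at mutual distance greater than $r_j$. This gives the lemma. ∎
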